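\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\var}{\operatorname{var}}

\begin{document}
\title[Cone Tightening]{Cone Tightening in Tests of Random Utility Models: A Counterexample and a Short Proof of Uniform Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper revisits the main theorem of Kitamura and Stoye (2018), according to which their test of stochastic rationality has correct asymptotic size, uniformly in the data generating process. As stated, the theorem is false. With two goods, six budgets and identity weighting, a nominal $5\%$ test can reject a true null with limiting probability close to one half. We give a short, elementary proof of the theorem's conclusion in two forms. It holds for the original test under an explicit condition on the cone. It holds for every cone and every positive definite weighting matrix if one step of the bootstrap is replaced by a simpler one.
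\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of uniform validity for cone tightening, the bootstrap by which Kitamura and Stoye (2018, KS henceforth) test a Random Utility Model. The result at issue is their Theorem 4.2. \emph{We do not prove that theorem as printed, because it is false.} We establish three things instead.

First, we give a counterexample that can be checked by hand (Proposition \ref{prop:false}). It is a demand problem satisfying all of KS's assumptions. Their proof rests on the claim that tightening turns every nearly binding inequality into a binding one. In the example, tightening makes an exactly binding inequality slack, and the test overrejects.

Next, we prove KS's conclusion for their unmodified test under a condition on the cone and the weighting matrix. The condition is equivalent to the claim just mentioned, so we cover every case in which that claim is true.

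Finally, we remove the condition by changing one step. KS center their bootstrap by solving a second least squares problem, with a floor on the mixing weights. We keep the weights from the first problem and raise those below the floor to the floor. The conclusion then holds for every cone, and the weighting matrix need not be diagonal.

Both positive results are contained in Theorem \ref{thm:main} and share one proof. The statistic and its bootstrap version are compared, from opposite sides, with the distance to a single fixed cone. This needs only standard facts about polyhedra and projections, and the central limit theorem. There is no change of coordinates, no acuteness argument, and no appeal to a theorem on moment inequalities.

Section \ref{sec:lit} reviews earlier work. Section \ref{sec:pop} describes the cone and its geometry. Section \ref{sec:test} states the test, the counterexample and the theorem, and Section \ref{sec:concl} concludes. Proofs are in Appendix A.

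\section{Related Literature}\label{sec:lit}

The model, the statistic and the tightened cone are due to KS, who build on McFadden (2005). We cite KS by the numbering of their version of May 16, 2018. Their proof converts the problem into one about moment inequalities and invokes Theorem 1 of Andrews and Soares (2010). Deb, Kitamura, Quah, and Stoye (2023) and Smeulders (2018) adapt the procedure. Fang, Santos, Shaikh, and Torgovitsky (2023) observe that KS's argument uses an acuteness property which can fail in other applications. Our example has that property. We know of no earlier counterexample.

The closest short validity argument is that of Fang and Seo (2021). It concerns the same kind of statistic but a different critical value, which shrinks the estimate toward the apex of the cone. It also assumes a gap between the relevant quantile and the median, which excludes $\alpha=1/2$. Cox and Shi (2023) and Fang, Santos, Shaikh, and Torgovitsky (2023) propose other tests. None of these results establishes the validity of cone tightening.

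Several of our ideas are borrowed. Treating nearly binding inequalities as binding, and arguing along subsequences, follow Andrews and Guggenberger (2009) and Andrews and Soares (2010). Thresholding an estimate before bootstrapping appears in Andrews (2000) and Chatterjee and Lahiri (2011). Condition \ref{cond:face} and the proof of Lemma \ref{lem:face} are analogues, for cones, of the monotone parametric pivoting of Pang and Chandrasekaran (1985). The quantile coupling in Example \ref{ex:six} is as in Hoderlein and Stoye (2015).

\section{Analysis of the Population Problem}\label{sec:pop}

\subsection{The Model}

There are $J$ budget planes, which cut each other into patches. As in KS, intersections of budget planes are ignored, leaving $I$ patches. Let $\Delta\subset\mathbf R^I$ consist of the vectors $\pi=(\pi_{i|j})$ whose $j$th block $\pi_j$ is a probability distribution on the patches of budget $j$. A choice pattern selects one patch from each budget and so is a binary vector in $\Delta$. The patterns without revealed preference cycles are the columns $a_1,\dots,a_H$ of a matrix $A$. Stochastic rationality is the hypothesis that $\pi$ belongs to
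\[
\C=\{A\nu:\nu\ge0\}.
\]
By Weyl's theorem (Ziegler, 1995, Theorem 1.3), a finitely generated cone is a finite intersection of half spaces:
\[
\C=\{t: b_k't\le0,\ k=1,\dots,m\}.
\]
An equality counts as two inequalities. Following KS, the list contains the \emph{definitional} constraints, namely nonnegativity and equality of block sums, which hold throughout $\Delta$. The remaining, \emph{economic} constraints are indexed by $\mathcal K^R$. The $b_k$ are never computed by the test.

\subsection{The Geometry of Tightening}

Fix a positive definite matrix $\Omega$. Norms, distances and orthogonality refer to $\langle x,y\rangle=x'\Omega y$. Let $\Pi$ be the projection onto $\C$, and let $\C^\circ=\{r:\langle r,a_h\rangle\le0\text{ for all }h\}$. We use two standard facts: $\Pi$ is $1$-Lipschitz, and $y=\Pi z$ if and only if
\begin{equation}\label{eq:proj}
y\in\C,\qquad z-y\in\C^\circ,\qquad \langle z-y,y\rangle=0 .
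\end{equation}
With $\bar a=A\mathbf 1_H/H$, the tightened cone of KS is
\[
\C_\tau=\{A\nu:\nu\ge\tau\mathbf 1_H/H\}=\tau\bar a+\C .
\]
The projection of $x$ onto $\C_\tau$ is therefore $\tau\bar a+\Pi(x-\tau\bar a)$.

A face of $\C$ is obtained by turning some of its inequalities into equalities. For a face $F$, let $Q_F$ be the projection onto the orthogonal complement of $\operatorname{span}F$.

\begin{condition}\label{cond:face}
$\langle Q_F\bar a,a_h\rangle>0$ for every face $F$ and every column $a_h\notin F$.
\end{condition}

\begin{lem}\label{lem:face}
Under Condition \ref{cond:face} there is $\delta>0$ with the following property. If $G$ is a face, $x\in G$, $\tau>0$ and $\|u\|\le\delta\tau$, then $\Pi(x+u-\tau\bar a)\in G$.
\end{lem}

\begin{rem}\label{rem:equiv}
The central claim in KS's proof is that, for some $\delta>0$,
\begin{equation}\label{eq:claim}
x\in\C\ \text{ and }\ |b_k'x|\le\delta\tau\quad\Longrightarrow\quad b_k'\Pi(x-\tau\bar a)=0 .
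\end{equation}
This is equivalent to Condition \ref{cond:face}; see Appendix A.
\end{rem}

\subsection{Examples}

\begin{example}
With two crossing budgets, the columns of $A$ are $a_1=(1,0,0,1)'$, $a_2=(0,1,1,0)'$ and $a_3=(0,1,0,1)'$. Condition \ref{cond:face} holds for every $\Omega=\operatorname{diag}(\omega_1,\dots,\omega_4)$. This is immediate unless $F$ is a ray. For $a_h\notin F$, the number $3\langle Q_F\bar a,a_h\rangle$ equals $\|Q_Fa_h\|^2+\omega_2$ on the ray through $a_1$, equals $\|Q_Fa_h\|^2+\omega_4$ on the ray through $a_2$, and equals $\omega_1$ or $\omega_3$ on the ray through $a_3$.
\end{example}

\begin{example}\label{ex:six}
Take two goods and the six budgets
\[
\mathcal B_1:\ y_1+y_2=10,\qquad \mathcal B_2:\ 2y_1+y_2=11,\qquad \mathcal B_j:\ 3y_1+y_2=10+j\quad(3\le j\le6).
\]
Budgets $1$ and $2$ cross at $y_1=1$. For $j\ge3$, budget $j$ crosses budget $1$ at $y_1=j/2$ and budget $2$ at $y_1=j-1$. So the first two budgets have six patches each, and the others have three. Number the patches of each budget from left to right, and let $i_j$ be the patch chosen from budget $j$.

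Two crossing budgets violate the weak axiom exactly when the choice on the flatter one is left of the crossing and the choice on the steeper one is right of it. With two goods, the weak axiom excludes cycles of every length (Rose, 1958). Hence the columns of $A$ are the patterns satisfying
\begin{equation}\label{eq:warp}
i_r\le j-1\ \Longrightarrow\ i_j\le r\qquad(r\in\{1,2\},\ r<j\le6).
\end{equation}
It follows that $\C$ is given by the definitional constraints and the nine inequalities
\[
b_{rj}'t:=\sum_{i\le j-1}t_{i|r}-\sum_{i\le r}t_{i|j}\le0 .
\]
Indeed, every column satisfies them. Conversely, let $t\in\Delta$ satisfy them, draw one uniform variable $U$, and let each $i_j$ be the $U$-quantile of $t_j$. This random pattern satisfies \eqref{eq:warp} and has mean $t$.

We shall need the slack of two of these inequalities at $\bar a$:
\begin{equation}\label{eq:slack}
b_{12}'\bar a=-31/H,\qquad b_{13}'\bar a=-138/H .
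\end{equation}
To verify this, fix $(i_1,i_2)$. For $j\ge3$, condition \eqref{eq:warp} leaves one value for $i_j$ if $j>i_1$, two if $i_2<j\le i_1$, and three otherwise. Now $-Hb_{12}'\bar a$ counts the columns with $i_1\ge2$ and $i_2=1$, of which there are $1+2+4+8+16=31$. Likewise, $-Hb_{13}'\bar a$ counts the columns with $i_1\ge3$ and $i_3=1$, tabulated here:
\[
\begin{array}{c|rrrrrr|r}
 & i_2=1&2&3&4&5&6&\text{sum}\\ \hline
i_1=3&1&1&1&1&1&1&6\\
i_1=4&2&2&2&3&3&3&15\\
i_1=5&4&4&4&6&9&9&36\\
i_1=6&8&8&8&12&18&27&81
\end{array}
\]
The total is $138$.
\end{example}

\section{Statistical Testing}\label{sec:test}

\subsection{Null Hypothesis and Test Statistic}

The sampling scheme and the class of distributions are those of KS.

\begin{ass}\label{ass}
The data are $J$ independent random samples, the $j$th consisting of $N_j$ choices with distribution $\pi_j$. With $N=\sum_jN_j$, one has $N_j/N\to\rho_j>0$.
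\end{ass}

Let $d$ be the choice pattern formed by one observation from each sample, and put $g_k=b_k'd$. Fix constants $c_1,c_2>0$, and let $\mathcal P$ be the set of $\pi\in\Delta$ such that
\begin{equation}\label{eq:P}
\var(g_k)>0\quad\text{and}\quad \mathrm E\big|g_k/\sqrt{\var(g_k)}\big|^{2+c_1}<c_2\qquad(k\in\mathcal K^R).
\end{equation}
Entries of $\pi$ may vanish. The null is $\pi\in\C$. With $\hat\pi$ the vector of sample frequencies, the statistic is
\[
\J_N=N\dist(\hat\pi,\C)^2=N\|\hat\pi-A\hat\nu\|^2,
\]
where $\hat\nu\ge0$ is any least squares solution.

\subsection{The Critical Value}

Let $S(\pi)$ be block diagonal with blocks $(\operatorname{diag}\pi_j-\pi_j\pi_j')/\rho_j$. Given the data, let $Z_N^*$ be either the nonparametric bootstrap draw $\sqrt N(\hat\pi^*-\hat\pi)$ or a draw from $N(0,\hat S)$, where $\hat S$ is a uniformly consistent estimator such as $S(\hat\pi)$. Write $\Pr^*$ for probability given the data.

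Choose $\tau_N>0$ with $\tau_N\to0$ and $\sqrt N\tau_N\to\infty$. For a center $\hat\eta\in\C_{\tau_N}$, define
\[
\tilde\J_N=N\dist\big(\hat\eta+Z_N^*/\sqrt N,\ \C_{\tau_N}\big)^2,\qquad
\hat c_{1-\alpha}=\inf\{c:\Pr\nolimits^*(\tilde\J_N\le c)\ge1-\alpha\}.
\]
The test rejects if $\J_N>\hat c_{1-\alpha}$. We consider two centers.
\begin{itemize}
\item[(a)] The \emph{projected center}, used by KS, is the projection of $\hat\pi$ onto $\C_{\tau_N}$.
\item[(b)] The \emph{floored center} is $\sum_h\max\{\hat\nu_h,\tau_N/H\}\,a_h$.
\end{itemize}
It is convenient to work with $\hat\theta=\hat\eta-\tau_N\bar a\in\C$. In the two cases,
\begin{equation}\label{eq:theta}
\text{(a)}\quad\hat\theta=\Pi(\hat\pi-\tau_N\bar a),\qquad\qquad
\text{(b)}\quad\hat\theta=\sum_h(\hat\nu_h-\tau_N/H)_+\,a_h .
\end{equation}

\subsection{Discussion}

Theorem 4.2 of KS asserts that, for the projected center, any diagonal $\Omega$ and $0\le\alpha\le1/2$,
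\begin{equation}\label{eq:KS}
\liminf_{N\to\infty}\ \inf_{\pi\in\mathcal P\cap\C}\Pr\{\J_N\le\hat c_{1-\alpha}\}=1-\alpha .
\end{equation}

\smallskip\noindent\textbf{Example \ref{ex:six} continued.} Let $\Omega$ be the identity and $\rho_j=1/6$. For $0<\varepsilon<1/2$, define $\pi^\varepsilon$ by
\begin{gather*}
\pi_1=\pi_2=(\tfrac12,\ \tfrac12-\varepsilon,\ \tfrac\varepsilon4,\ \tfrac\varepsilon4,\ \tfrac\varepsilon4,\ \tfrac\varepsilon4),\qquad
\pi_3=(1-\varepsilon,\ \tfrac\varepsilon2,\ \tfrac\varepsilon2),\\
\pi_4=\pi_5=\pi_6=(1-\tfrac\varepsilon5,\ \tfrac\varepsilon{10},\ \tfrac\varepsilon{10}).
\end{gather*}
Then $b_{12}'\pi^\varepsilon=b_{13}'\pi^\varepsilon=0$, and the other seven economic inequalities hold strictly. All entries are positive, so every $\var(g_k)$ in \eqref{eq:P} is positive. Thus $\pi^\varepsilon\in\mathcal P\cap\C$ once $c_2$ is large enough.

\begin{prop}\label{prop:false}
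Let $0<\alpha<1/2$, and let $\Phi$ be the standard normal distribution function. Under $\pi^\varepsilon$, with the projected center and any admissible $\tau_N$,
\[
\liminf_{N\to\infty}\Pr\{\J_N>\hat c_{1-\alpha}\}\ \ge\ 1-\Phi\Big(\Phi^{-1}(1-\alpha)\sqrt{\tfrac{10}3\varepsilon(1-\varepsilon)}\Big)\ >\ \alpha .
\]
In particular, \eqref{eq:KS} fails.
\end{prop}

For $\alpha=.05$ and $\varepsilon=.1$, the bound exceeds $.18$. It tends to $1/2$ as $\varepsilon\to0$.

The faulty step in KS is the derivation of \eqref{eq:claim} from the fact that $\langle a_h-a_g,a_l-a_g\rangle\ge0$ for all triples of columns. That fact is true here. But it constrains angles at vertices, whereas \eqref{eq:claim} depends on the angles that remain after a whole face is projected out. In the example, the two binding facets meet at an obtuse angle, and by \eqref{eq:slack} one is tightened much more than the other. Moving far enough to satisfy the former leaves the latter slack, so the bootstrap ignores it.

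\subsection{Theoretical Justification}

The following lemma is all that we need to know about the center.

\begin{lem}\label{lem:center}
Let Assumption \ref{ass} hold. Suppose that the center is floored, or that it is projected and Condition \ref{cond:face} holds. Then, along any sequence $\pi_N\in\Delta\cap\C$:
\begin{itemize}
\item[(i)] $\hat\theta-\pi_N\to_p0$;
\item[(ii)] if $\sqrt N\,b_k'\pi_N$ is bounded, then $\Pr\{b_k'\hat\theta=0\}\to1$.
\end{itemize}
\end{lem}

\begin{thm}\label{thm:main}
Let Assumption \ref{ass} hold, let $\Omega$ be positive definite, and let $\tau_N\to0$ with $\sqrt N\tau_N\to\infty$. Suppose that the center is floored, or that it is projected and Condition \ref{cond:face} holds. Then, for $0\le\alpha<1$,
\[
\liminf_{N\to\infty}\ \inf_{\pi\in\mathcal P\cap\C}\Pr\{\J_N\le\hat c_{1-\alpha}\}\ge1-\alpha .
\]
If $\alpha\le1/2$ and an economic constraint binds at some point of $\mathcal P\cap\C$, then equality holds.
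\end{thm}

KS leave the last proviso implicit, but something of the kind is unavoidable: if no budgets cross, then $\J_N\equiv0$ and no test of this form ever rejects. The proviso holds for all large $c_2$ whenever $\mathcal P\neq\emptyset$, $\bar a>0$ and $\Delta\not\subset\C$. To see this, take the last point of $\C$ on a segment from $\bar a$ to a point of $\Delta\setminus\C$.

\section{Conclusion}\label{sec:concl}

Cone tightening controls size if nearly binding inequalities bind at the center of the bootstrap. Projection onto the tightened cone achieves this only under Condition \ref{cond:face}. Flooring the weights always achieves it, and saves one quadratic program. Three limitations should be noted.

\smallskip\noindent\textbf{(1)} Our results are asymptotic, with $A$ fixed. When $H$ is large, the floor $\tau_N/H$ is small. The theory allows any constant multiple of it and does not say which works best in finite samples.

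\smallskip\noindent\textbf{(2)} Theorems 5.1 and 5.2 of KS, on smoothed and endogeneity corrected estimators, rely on the same step \eqref{eq:claim}. We do not treat those estimators.

\smallskip\noindent\textbf{(3)} We have not checked Condition \ref{cond:face} in KS's application. The failure we exhibit is overrejection, so it gives no reason to doubt their finding that rationality is not rejected.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Andrews, D. W. K. (2000): ``Inconsistency of the Bootstrap When a Parameter Is on the Boundary of the Parameter Space,'' \emph{Econometrica}, 68, 399--405.

Andrews, D. W. K., and P. Guggenberger (2009): ``Validity of Subsampling and `Plug-in Asymptotic' Inference for Parameters Defined by Moment Inequalities,'' \emph{Econometric Theory}, 25, 669--709.

Andrews, D. W. K., and G. Soares (2010): ``Inference for Parameters Defined by Moment Inequalities Using Generalized Moment Selection,'' \emph{Econometrica}, 78, 119--157.

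Chatterjee, A., and S. N. Lahiri (2011): ``Bootstrapping Lasso Estimators,'' \emph{Journal of the American Statistical Association}, 106, 608--625.

Cox, G., and X. Shi (2023): ``Simple Adaptive Size-Exact Testing for Full-Vector and Subvector Inference in Moment Inequality Models,'' \emph{Review of Economic Studies}, 90; arXiv:1907.06317.

Deb, R., Y. Kitamura, J. K.-H. Quah, and J. Stoye (2023): ``Revealed Price Preference: Theory and Empirical Analysis,'' \emph{Review of Economic Studies}, 90; arXiv:1801.02702.

Fang, Z., A. Santos, A. M. Shaikh, and A. Torgovitsky (2023): ``Inference for Large-Scale Linear Systems with Known Coefficients,'' \emph{Econometrica}, 91; arXiv:2009.08568.

Fang, Z., and J. Seo (2021): ``A Projection Framework for Testing Shape Restrictions That Form Convex Cones,'' \emph{Econometrica}, 89; arXiv:1910.07689.

Hoderlein, S., and J. Stoye (2015): ``Testing Stochastic Rationality and Predicting Stochastic Demand: The Case of Two Goods,'' \emph{Economic Theory Bulletin}, 3, 313--328.

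Kitamura, Y., and J. Stoye (2018): ``Nonparametric Analysis of Random Utility Models,'' \emph{Econometrica}, 86, 1883--1909; arXiv:1606.04819.

McFadden, D. (2005): ``Revealed Stochastic Preference: A Synthesis,'' \emph{Economic Theory}, 26, 245--264.

Pang, J.-S., and R. Chandrasekaran (1985): ``Linear Complementarity Problems Solvable by a Polynomially Bounded Pivoting Algorithm,'' \emph{Mathematical Programming Study}, 25, 13--27.

Rose, H. (1958): ``Consistency of Preference: The Two-Commodity Case,'' \emph{Review of Economic Studies}, 25, 124--125.

Smeulders, B. (2018): ``Column Generation Algorithms for Nonparametric Analysis of Random Utility Models,'' arXiv:1812.01400.

Ziegler, G. M. (1995): \emph{Lectures on Polytopes}. Springer.
\par}

\section*{Appendix A: Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We write ``w.h.p.'' for ``with probability tending to one'' under the joint law of the data and $Z_N^*$. By Markov's inequality, an event that holds w.h.p.\ has $\Pr^*$-probability $1-o_p(1)$. For the floored center, the proof of Theorem \ref{thm:main} does not use Lemma \ref{lem:face}.

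\begin{proof}[\textup{\textbf{Proof of Lemma \ref{lem:face}}}]
There are finitely many faces, and $\langle Q_Fv,a_h\rangle=0$ whenever $a_h\in F$. So Condition \ref{cond:face} provides $\delta>0$ such that $-Q_Fv\in\C^\circ$ for all faces $F$ and all $v$ with $\|v-\bar a\|\le\delta$. Take $v=\bar a-u/\tau$. We must show that $\Pi(x-\tau v)\in G$.

Let $s$ be the largest number in $[0,\tau]$ such that $y:=\Pi(x-sv)\in G$. It exists because $0$ qualifies and $\Pi$ is continuous. Let $F\subset G$ be the face with $y$ in its relative interior. By \eqref{eq:proj}, the residual $r=x-sv-y$ lies in $\C^\circ$ and is orthogonal to $y$, hence to $F$. Write
\[
x-(s+e)v=\big[y-e(v-Q_Fv)\big]+\big[r-eQ_Fv\big].
\]
For small $e>0$, the first bracket lies in $F$. The second lies in $\C^\circ$ and is orthogonal to $F$. By \eqref{eq:proj}, $\Pi(x-(s+e)v)\in F\subset G$. Maximality of $s$ forces $s=\tau$.
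\end{proof}

\begin{proof}[\textup{\textbf{Proof of Lemma \ref{lem:center}}}]
Chebyshev's inequality gives $\hat\pi-\pi_N=O_p(N^{-1/2})$. Since $A\hat\nu=\Pi\hat\pi$ and $\Pi\pi_N=\pi_N$, also $A\hat\nu-\pi_N=O_p(N^{-1/2})$. Both expressions in \eqref{eq:theta} are within $O(\tau_N)$ of $A\hat\nu$, which proves (i).

For (ii), let $G=\{t\in\C:b_k't=0\}$. All the numbers $b_k'a_h$ are nonpositive, so
\[
\sum_h\hat\nu_h|b_k'a_h|=|b_k'A\hat\nu|=O_p(N^{-1/2}).
\]
Hence $\hat\nu_h=o_p(\tau_N)$ for every $a_h\notin G$. For the floored center, these columns receive weight zero in \eqref{eq:theta} w.h.p., so $\hat\theta\in G$. For the projected center, apply Lemma \ref{lem:face} with $x=\sum_{a_h\in G}\hat\nu_ha_h$ and $u=\hat\pi-x=o_p(\tau_N)$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm:main}}}]
We may assume $\mathcal P\cap\C\ne\emptyset$. Choose a subsequence and $\pi_N\in\mathcal P\cap\C$ along which the acceptance probability tends to the $\liminf\inf$ in the theorem. Refine it so that $\pi_N\to\pi$ and every $\sqrt N\,b_k'\pi_N$ converges in $[-\infty,0]$. Let $E$ be the set of $k$ with a finite limit, and put
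\[
K=\{t:b_k't\le0\text{ for }k\in E\},\qquad \psi(z)=\dist(z,K)^2 .
\]
The observations are bounded, so the Lindeberg--Feller theorem gives
\[
Z_N:=\sqrt N(\hat\pi-\pi_N)\to_dZ\sim N(0,S(\pi)).
\]
The conditional law of $Z_N^*$ converges in probability to the same limit. For Gaussian draws this is consistency of $\hat S$. For the bootstrap it is the same central limit theorem, applied at $\hat\pi\to_p\pi$.

Let $\Psi$ be the distribution function of $\psi(Z)$. In polar coordinates $Z=RV$, with $R$ a $\chi_I$ variable independent of $V$, and $\psi(Z)=R^2\psi(V)$. So $\Psi$ is continuous on $[0,\infty)$ and takes every value in $(\Psi(0),1)$ at some $c>0$.

\emph{Step 1: two comparisons.} For $x\in\C$, define
\[
T_N(x,z)=N\dist(x+z/\sqrt N,\C)^2=\min\{\|z-t\|^2:\ b_k't\le-\sqrt N\,b_k'x\text{ for all }k\}.
\]
Then $\J_N=T_N(\pi_N,Z_N)$ and $\tilde\J_N=T_N(\hat\theta,Z_N^*)$. We record two observations, valid for any index set $E$.
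\begin{itemize}
\item[(L)] If $b_k'x=0$ for all $k\in E$, then $T_N(x,z)\ge\psi(z)$, because the feasible set lies in $K$.
\item[(U)] If $\sqrt N\,b_k'x_N\to_p-\infty$ for all $k\notin E$ and $z_N=O_p(1)$, then $T_N(x_N,z_N)\le\psi(z_N)$ w.h.p., because the projection of $z_N$ onto $K$ is $O_p(1)$ and hence feasible w.h.p.
\end{itemize}
By (U), (L) and Lemma \ref{lem:center}(ii),
\begin{equation}\label{eq:sandwich}
\J_N\le\psi(Z_N)\quad\text{and}\quad\tilde\J_N\ge\psi(Z_N^*)\qquad\text{w.h.p.}
\end{equation}

\emph{Step 2: the lower bound if $\Psi(0)<1-\alpha$.} Take $\beta\in(\Psi(0),1-\alpha)$ and $c>0$ with $\Psi(c)=\beta$. By \eqref{eq:sandwich}, $\Pr^*(\tilde\J_N\le c)\le\beta+o_p(1)$, so $\hat c_{1-\alpha}\ge c$ w.h.p. Using \eqref{eq:sandwich} again,
\[
\lim\Pr\{\J_N\le\hat c_{1-\alpha}\}\ge\lim\Pr\{\psi(Z_N)\le c\}=\beta .
\]
Let $\beta\uparrow1-\alpha$.

\emph{Step 3: the lower bound if $\Psi(0)\ge1-\alpha$.} We first check that $b_k'Z$ is nondegenerate for $k\in\mathcal K^R$. Let $\mu>0$ be the least nonzero value of $|g_k|$ over the finitely many choice patterns, and let $\sigma^2=\var(g_k)$. On $\mathcal P$,
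\[
\mu^{c_1}\sigma^2\le\mathrm E|g_k|^{2+c_1}<c_2\sigma^{2+c_1},
\]
so $\sigma>\mu c_2^{-1/c_1}$. Since every $\rho_j\le1$, it follows that $\var(b_k'Z)\ge\lim\var_{\pi_N}(g_k)>0$.

Now $\hat\pi$ always satisfies the definitional constraints, and it satisfies those outside $E$ w.h.p. It satisfies any other constraint $k$ as soon as $b_k'Z_N<0$. Therefore
\[
\liminf\Pr\{\J_N=0\}\ge\Pr\{b_k'Z<0\text{ for all }k\in E\cap\mathcal K^R\}\ge\Pr\{Z\in K\}=\Psi(0),
\]
where the second inequality uses nondegeneracy. As $\hat c_{1-\alpha}\ge0$, this completes the lower bound.

\emph{Step 4: equality.} There is nothing to prove if $\alpha=0$, so let $0<\alpha\le1/2$. Consider the constant sequence at a point $\pi\in\mathcal P\cap\C$ where an economic constraint $l$ binds. Then $E=\{k:b_k'\pi=0\}$, and $\Psi(0)\le\Pr\{b_l'Z\le0\}=1/2$. By (L), (U) and Lemma \ref{lem:center}(i), both inequalities in \eqref{eq:sandwich} also hold in reverse w.h.p. Take $\beta\in(1-\alpha,1)$ and $c>0$ with $\Psi(c)=\beta$. Then $\Pr^*(\tilde\J_N\le c)\ge\beta-o_p(1)$, so $\hat c_{1-\alpha}\le c$ w.h.p., and
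\[
\limsup\Pr\{\J_N\le\hat c_{1-\alpha}\}\le\lim\Pr\{\psi(Z_N)\le c\}=\beta .
\]
Let $\beta\downarrow1-\alpha$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Proposition \ref{prop:false}}}]
Let $L$ be the subspace on which the six block sums are equal. It contains $\C$, $\hat\pi$ and the Gaussian limit $Z$. Define two vectors in $L$, whose last three blocks are zero, by
\begin{align*}
n_{12}&=\tfrac16\,(5,-1,-1,-1,-1,-1\mid-5,1,1,1,1,1\mid0,0,0\mid0\cdots0),\\
n_{13}&=\tfrac13\,(2,2,-1,-1,-1,-1\mid0,0,0,0,0,0\mid-2,1,1\mid0\cdots0).
\end{align*}
For $t\in L$ we have $n_{12}'t=b_{12}'t$ and $n_{13}'t=b_{13}'t$. Moreover,
\[
\|n_{12}\|^2=5/3,\qquad\|n_{13}\|^2=2,\qquad n_{12}'n_{13}=2/3 .
\]

\emph{The center.} Let $x=\hat\pi-\tau_N\bar a$ and $y=x-\frac12(n_{13}'x)\,n_{13}$. By \eqref{eq:slack},
\[
n_{13}'x=(138+o_p(1))\,\tau_N/H,\qquad n_{12}'x=(31+o_p(1))\,\tau_N/H .
\]
So w.h.p.\ $y$ is the projection of $x$ onto the half space $\{t:n_{13}'t\le0\}$, which contains $\C$. Also $y\in L$, $b_{13}'y=0$, and
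\[
b_{12}'y=\big(31-\tfrac13\cdot138+o_p(1)\big)\tau_N/H=(-15+o_p(1))\,\tau_N/H .
\]
The other economic constraints and the nonnegativity constraints are strict at $\pi^\varepsilon$, and $y\to_p\pi^\varepsilon$. Hence $y\in\C$ w.h.p., and then $\hat\theta=\Pi x=y$. In particular, $\sqrt N\,b_{12}'\hat\theta\to_p-\infty$, although $b_{12}'\pi^\varepsilon=0$.

\emph{The critical value.} Apply observation (U) with $K=\{t\in L:b_{13}'t\le0\}$. It gives $\tilde\J_N\le\psi(Z_N^*)$ w.h.p. Here $\psi(Z)=(b_{13}'Z)_+^2/2$ and $\var(b_{13}'Z)=12\varepsilon(1-\varepsilon)$. Therefore $\hat c_{1-\alpha}\le c$ w.h.p.\ for every
\[
c>q:=6\varepsilon(1-\varepsilon)\,\Phi^{-1}(1-\alpha)^2 .
\]

\emph{The statistic.} Since $\C\subset\{t:n_{12}'t\le0\}$, we have $\J_N\ge\frac35(b_{12}'Z_N)_+^2$, and $\var(b_{12}'Z)=3$. Thus
\[
\liminf\Pr\{\J_N>\hat c_{1-\alpha}\}\ge1-\Phi\big(\sqrt{5c/9}\big).
\]
Let $c\downarrow q$. The resulting bound exceeds $\alpha$ because $\frac{10}3\varepsilon(1-\varepsilon)<1$.
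\end{proof}

\begin{proof}[\textup{\textbf{Proof of Remark \ref{rem:equiv}}}]
Assume Condition \ref{cond:face}. If $x=A\nu$ with $\nu\ge0$, deleting the columns with $b_k'a_h<0$ moves $x$ into the face $\{t\in\C:b_k't=0\}$, by a distance at most a constant times $|b_k'x|$. So Lemma \ref{lem:face} gives \eqref{eq:claim}, with a possibly smaller $\delta$.

Conversely, assume \eqref{eq:claim} and set $\tau=1$. Let $F$ be a face, $a_h\notin F$, and $x_0$ a point in the relative interior of $F$. Put $x=Mx_0+ea_h$, where $e>0$ is so small that $e|b_k'a_h|\le\delta$ for all $k$. By \eqref{eq:claim}, $\Pi(x-\bar a)$ lies in $F$ and so is the projection of $x-\bar a$ onto $F$. For large $M$, this is also the projection onto $\operatorname{span}F$. The residual $Q_F(ea_h-\bar a)$ therefore lies in $\C^\circ$, whence $\langle Q_F\bar a,a_h\rangle\ge e\|Q_Fa_h\|^2>0$.
\end{proof}

\end{document}
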